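\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\sn}{{\not\!\nabla}}
\newcommand{\eps}{\varepsilon}

\title[Almost global existence for wave systems]
{On the optimal lifespan for 3-D systems of quasilinear wave equations
depending on the unknown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider systems of quasilinear wave equations in three space dimensions
whose quadratic terms may contain the unknown itself, as in
$\phi^I\partial\phi^J$ and $\phi^I\partial^2\phi^J$. We prove that smooth,
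compactly supported data of size $\eps$ give a solution up to the time
$\exp(c/\eps)$, both in $\R^3$ and outside a star-shaped obstacle. This bound
is optimal. It extends Lindblad's theorem for single equations and improves
the bound $\exp(c/\eps^{1/3})$ of Metcalfe and Rhoads. The proof rests on a
space-time $L^2$ estimate for variable coefficients, with a weight adapted to
the length of the time interval.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We are concerned with the system
\begin{equation}\label{a1}
\Box\phi=h^{\mu\nu}(\phi,\partial\phi)\,\partial_\mu\partial_\nu\phi
+F(\phi,\partial\phi)\quad\text{in }(t_0,T)\times\cO
\end{equation}
for an $\R^d$-valued function $\phi=\phi(t,x)$, subject to
\begin{equation}\label{a2}
\phi(t_0,\cdot)=\phi_0,\qquad \partial_t\phi(t_0,\cdot)=\phi_1,\qquad
\phi=0\ \text{ on }\partial\cK .
\end{equation}
Here $\Box=\partial_t^2-\Delta$ and $\cO=\R^3\setminus\cK$. The obstacle $\cK$
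is either empty, or the closure of a smooth domain which contains the origin,
lies in $\{|x|<1\}$ and is star-shaped. The last condition means
$x\cdot n\ge0$ on $\partial\cK$, where $n$ is the outer unit normal of $\cK$.
The data are supported in $\{|x|\le R\}$ for a fixed $R\ge3$, and for
convenience we take $t_0=R+1$.

The $d\times d$ matrices $h^{\mu\nu}$ and the vector $F$ are smooth functions
of their arguments, and we suppose that
\begin{gather}
h^{\mu\nu}=h^{\nu\mu}={}^t h^{\mu\nu},\qquad h^{\mu\nu}(0,0)=0,\label{a3}\\
F(0,0)=0,\qquad F'(0,0)=0,\qquad F(\phi,0)=O(|\phi|^3).\label{a4}
\end{gather}
Thus the only quadratic terms left out of $F$ are the products
$\phi^I\phi^J$. Our goal is to determine the order of the lifespan that can be
guaranteed for data of size $\eps$.

If $h$ and $F$ depend on $\partial\phi$ alone, the answer is $\exp(c/\eps)$.
This is the theorem of John-Klainerman \cite{JK} for $\cK=\emptyset$, and of
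Keel-Smith-Sogge \cite{KSS3} and Metcalfe-Sogge \cite{MS} for star-shaped
obstacles. Dependence on $\phi$ was treated by Lindblad \cite{L}. For a single
equation in $\R^3$ he obtained the lifespan $c/\eps^2$ in general, and
$\exp(c/\eps)$ under the last condition in \eqref{a4}. That condition cannot
be dropped, as the equation $\Box\phi=\phi^2$ shows (see \cite{J1}).

Lindblad's proof of the exponential bound uses the identity
$\phi\,\partial\phi=\partial(\phi^2)/2$, which has no analogue for
$\phi^I\partial\phi^J$ with $I\ne J$. The same obstruction arises in four
dimensions, where it was removed by Metcalfe-Morgan \cite{MM}. In three
dimensions, Metcalfe-Rhoads \cite{MR} proved that systems satisfying
\eqref{a3}, \eqref{a4} in $\R^3$ have lifespan at least $\exp(c/\eps^{1/3})$,
which leaves open whether Lindblad's bound is true for systems. In the
presence of an obstacle, Du-Zhou \cite{DZ} and Helms-Metcalfe \cite{HM}
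obtained the bound $c/\eps^2$ for general quadratic terms. As far as we know,
these are the best results available, and the bound $\exp(c/\eps)$ under
\eqref{a4} has not been proved outside an obstacle even for $d=1$. We will
prove it for every $d$, with or without an obstacle.

The statement involves the following norms. We write $r=|x|$, $u=t-r$,
$v=t+r$ and
\[
S_T=\{(t,x)\,;\ t_0\le t\le T,\ x\in\overline{\cO},\ r\le t-1\}.
\]
Given a parameter $\Lambda\ge1$, we set
\begin{equation}\label{a5}
m(s)=\bigl(s^{-1/2}+\Lambda^{-1}\bigr)^{-1},\qquad w(s)=s\,m(s)
\qquad(s\ge1),
\end{equation}
so that $w(s)$ is comparable to $\min(s^{3/2},\Lambda s)$. For a function
$\psi$ which vanishes for $r\ge t-1$, we let
$[\psi]=|\partial\psi|+|\psi|/r$ and
\begin{align*}
\|\psi\|_{E(T)}^2&=\sup_{t_0\le t\le T}\int_{\cO}w(u)[\psi]^2\,dx,\\
\|\psi\|_{Y(T)}^2&=\iint_{S_T}\frac{w(u)}{w(1+r)}\,[\psi]^2\,dxdt,\\
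\|\psi\|_{X(T)}&=\|\psi\|_{E(T)}+\|\psi\|_{Y(T)}.
\end{align*}
Inhomogeneous terms are measured by
\[
\|G\|_{Y^*(T)}^2=\iint_{S_T}w(u)\,w(1+r)\,|G|^2\,dxdt .
\]
Finally, $Z^a$ stands for any product of $|a|$ of the vector fields
$\partial_\mu$ and $\Omega_{ij}=x_i\partial_j-x_j\partial_i$. We call smooth
data \emph{compatible} if all the functions $\partial_t^j\phi(t_0,\cdot)$
computed from \eqref{a1} vanish on $\partial\cK$.

\begin{theorem}\label{T1}
Assume \eqref{a3} and \eqref{a4}. There are positive constants $\eps_0$, $A_1$,
$M_1$, depending only on $d$, $h$, $F$, $\cK$ and $R$, for which the following
holds. Let $\phi_0,\phi_1\in C^\infty(\overline{\cO})$ be compatible data
supported in $\{|x|\le R\}$, and let
\[
\|\phi_0\|_{H^7(\cO)}+\|\phi_1\|_{H^6(\cO)}\le\eps\le\eps_0,\qquad
T=\exp(A_1/\eps).
\]
Then \eqref{a1}, \eqref{a2} has a unique solution
$\phi\in C^\infty([t_0,T]\times\overline{\cO})$. With $\Lambda=\log T$, it
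satisfies
\[
\sum_{|a|\le6}\|Z^a\phi\|_{X(T)}
+\sum_{|a|\le4}\|(1+r)Z^a\phi\|_{L^\infty(S_T)}\le M_1\eps .
\]
\end{theorem}

The order $\exp(A_1/\eps)$ is the best possible for every $\cK$. This is known
from the work of John \cite{J2} and Zhou-Han \cite{ZH}, and we include a short
proof of the version below.

\begin{theorem}\label{T2}
Let $\eta\in C_0^\infty((1,3))$ satisfy $\eta\ge0$ and $\eta(2)=1$, and let
$\eps>0$. If $\phi\in C^2([t_0,T]\times\overline{\cO})$ is a real solution of
$\Box\phi=(\partial_t\phi)^2$ with $\phi_0=0$ and $\phi_1=\eps\eta(|x|)$, then
$T-t_0\le2\exp(2/\eps)$.
\end{theorem}

Our starting point is the method of Hidano-Wang-Yokoyama \cite{HWY}, which
builds on Keel-Smith-Sogge \cite{KSS2}, Rodnianski \cite{St} and
Metcalfe-Sogge \cite{MS}. One applies a radial multiplier directly to the
variable coefficient operator, choosing its profile to produce the weight that
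the nonlinearity requires. The resulting space-time $L^2$ estimate absorbs
every term of size $\eps(1+r)^{-1}|\partial\psi|$ as long as $\eps\log T$ is
small, and a Sobolev inequality on spheres supplies the factor
$\eps(1+r)^{-1}$. However, the energy gives this decay only for
$\partial\phi$. For $\phi$ itself it gives $r^{-1/2}$. This shortfall appears
in \cite{HWY} in the estimate for the difference of two solutions, which is
carried out on time intervals of length $c/\eps^2$.

We recover the missing decay by inserting the weight $w(t-r)$ into the whole
estimate. The following heuristic explains the choice \eqref{a5}. By the
Schwarz inequality, the weighted energy controls $r\phi$ if
$\int_1^Tds/w(s)\le C$. On the other hand, a term $\phi^I\partial_t\phi^J$
typically creates a tail $r\phi\approx\eps^2\log(t/(t-r))$, whose weighted
energy is about $\eps^4\int_1^Tw(s)s^{-2}ds$. The product of the two integrals
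is at least $(\log T)^2$, with equality when $w$ is linear. To reach
$\log T\approx1/\eps$, we should therefore take $w(s)\approx s\log T$ for
large $s$. For small $s$ we lower $w$ to $s^{3/2}$, so that the norm of the
data does not depend on $T$.

Since $w$ is increasing, it produces terms of the wrong sign in the energy
identity. We absorb them by an $r$-weighted multiplier, following the idea of
Dafermos-Rodnianski \cite{DR}, and we attach to that multiplier a ghost weight
in the sense of Alinhac \cite{A}. These two devices were combined earlier in
\cite{MR}, and recently in \cite{AMW} for damped semilinear equations. The
favorable sign on a star-shaped boundary is due to Morawetz \cite{Mo}, and our
treatment of higher derivatives near $\cK$ is taken from \cite{MS}. What is new
is the weight $w$ and the estimate that it yields (Theorem \ref{T3}). This
estimate loses no derivatives, so neither the scaling vector field nor the
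Lorentz boosts are needed. Because the weight is tied to one light cone, our
result does not cover systems with several propagation speeds.

Section 2 contains the linear estimate. In Section 3 we apply it to the
derivatives of a solution of \eqref{a1}, \eqref{a2}. Theorems \ref{T1} and
\ref{T2} are proved in Sections 4 and 5, respectively.

Greek indices run from $0$ to $3$, with $\partial_0=\partial_t$, and are summed
when repeated. We put $\omega=x/r$, $\partial_\pm=\partial_t\pm\partial_r$ and
$\sn=\nabla-\omega\partial_r$, and we agree that $\sn_0=0$. The symbols
$\nabla_S$, ${\rm div}_S$, $\Delta_S$ refer to the unit sphere $S^2$. We also
use
\[
D_\pm\psi=r^{-1}\partial_\pm(r\psi)=\partial_\pm\psi\pm\psi/r,\qquad
|D\psi|^2=|D_+\psi|^2+|D_-\psi|^2+|\sn\psi|^2 .
\]
Constants denoted by $C$ or $c$ never depend on $\Lambda$, $T$ or $\eps$.

\section{Space-time $L^2$ estimate}

Let $\Lambda\ge1$ and $t_0\le T\le e^\Lambda$. This section deals with the
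linear system
\begin{equation}\label{b1}
\Box\psi-h^{\mu\nu}(t,x)\,\partial_\mu\partial_\nu\psi=G .
\end{equation}
The matrices $h^{\mu\nu}=h^{\nu\mu}={}^th^{\mu\nu}$ are of class $C^1$, and
for some $\delta>0$ they satisfy
\begin{align}
|h|+|\partial h|&\le\frac{\delta}{1+r}&&\text{in }S_T,\label{b2}\\
m(v)\,|\partial_+(rh)|&\le\frac{\delta u}{r}&&\text{in }S_T\cap\{r\ge t/2\}.
\label{b3}
\end{align}

\begin{theorem}\label{T3}
There are positive constants $\delta_0$, $C_1$, depending only on $d$ and $R$,
with the following property. Assume \eqref{b2}, \eqref{b3} and
$\delta\Lambda\le\delta_0$. If $\psi\in C^2([t_0,T]\times\overline{\cO})$
solves \eqref{b1} and vanishes on $\partial\cK$ and for $r\ge t-1$, then
\begin{equation}\label{b4}
\|\psi\|_{X(T)}\le C_1\bigl(\|[\psi](t_0,\cdot)\|_{L^2(\cO)}
+\|G\|_{Y^*(T)}\bigr).
\end{equation}
\end{theorem}

We first list the properties of the weights. The function $m$ is increasing
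and concave, and
\begin{equation}\label{b5}
\tfrac12\le m(s)\le\min(s^{1/2},\Lambda),\qquad
0\le s\,m'(s)\le\tfrac12m(s),\qquad 0<w'(s)\le\tfrac32m(s).
\end{equation}
In particular, $m(ks)\le k^{1/2}m(s)$ for $k\ge1$. Moreover,
\begin{equation}\label{b6}
q(s):=\int_1^s\frac{d\sigma}{w(\sigma)}
=2(1-s^{-1/2})+\frac{\log s}{\Lambda}\le3
\qquad\text{for }1\le s\le e^\Lambda .
\end{equation}
In $S_T$, both $u$ and $1+r$ belong to $[1,e^\Lambda]$. If $r\le t/2$, then
$1+r\le2u$ and $v\le3u$. If $r\ge t/2$, then $r\ge2$ and $v\le3r$. Hence
\begin{equation}\label{b7}
(1+r)\,m(v)\le
\begin{cases}
Cw(u)&\text{if }r\le t/2,\\
Cw(1+r)&\text{if }r\ge t/2 .
\end{cases}
\end{equation}

\begin{lemma}\label{L1}
Let $\psi\in C^1([t_0,T]\times\overline{\cO})$ vanish for $r\ge t-1$. Then
\begin{gather}
r\,\|\psi(t,r\,\cdot)\|_{L^2(S^2)}\le C\|\psi\|_{E(T)}\qquad(r\ge1),\label{b8}\\
\bigl\|(1+r)^{-1}[\psi]\bigr\|_{Y^*(T)}\le\Lambda\|\psi\|_{Y(T)} .\label{b9}
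\end{gather}
If also $\psi=0$ on $\partial\cK$, and $\rho(r)$ is positive and nonincreasing
on $[0,t-1]$, then at time $t$
\begin{equation}\label{b10}
\int_{\cO}\rho\,[\psi]^2\,dx\le C\int_{\cO}\rho\,|D\psi|^2\,dx .
\end{equation}
\end{lemma}

\begin{proof}
We have $|\partial_r(r\psi)|\le r[\psi]$. Integrating from $r$ to $t-1$ and
using the Schwarz inequality, we get
\[
|r\psi(t,r\omega)|^2\le q(t)\int_r^{t-1}w(t-s)\,[\psi]^2(t,s\omega)\,s^2ds .
\]
Together with \eqref{b6}, this gives \eqref{b8}. The inequality \eqref{b9}
follows from $w(1+r)\le\Lambda(1+r)$.

For \eqref{b10}, extend $\psi$ by zero to $\cK$ and put $\Psi=r\psi$. By the
monotonicity of $\rho$,
\[
\rho(r)^{1/2}|\Psi(r\omega)|\le\int_0^r\rho(s)^{1/2}|\partial_r\Psi(s\omega)|\,ds .
\]
Hardy's inequality then yields
$\int\rho\,r^{-2}|\Psi|^2dr\le4\int\rho\,|\partial_r\Psi|^2dr$. It remains to
note that $2\partial_r\Psi=r(D_+\psi-D_-\psi)$ and
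$[\psi]\le C(|D\psi|+|\psi|/r)$.
\end{proof}

Next we derive the multiplier identity. For functions $\alpha(t,r)$ and
$\beta(t,r)$, we set
\[
V=\alpha\partial_++\beta\partial_-=V^\mu\partial_\mu,\qquad
\lambda=\frac{\alpha-\beta}{r},\qquad
M\psi=\alpha D_+\psi+\beta D_-\psi=V\psi+\lambda\psi .
\]

\begin{lemma}\label{L2}
For $r>0$, a solution of \eqref{b1} satisfies
\begin{equation}\label{b11}
G\cdot M\psi=\partial_te+{\rm div}\,p+\partial_\mu J^\mu+\cB+\cR ,
\end{equation}
where
\begin{align*}
e&=\tfrac12\bigl(\alpha|D_+\psi|^2+\beta|D_-\psi|^2+(\alpha+\beta)|\sn\psi|^2\bigr),\\
p&=\tfrac12\bigl(\beta|D_-\psi|^2-\alpha|D_+\psi|^2+(\alpha-\beta)|\sn\psi|^2\bigr)\omega
-\sn\psi\cdot M\psi,\\
\cB&=-\tfrac12(\partial_-\alpha)|D_+\psi|^2-\tfrac12(\partial_+\beta)|D_-\psi|^2
+\bigl(\lambda-\tfrac12\partial_+\alpha-\tfrac12\partial_-\beta\bigr)|\sn\psi|^2,
\end{align*}
and, with $H=h^{\mu\nu}\partial_\mu\psi\cdot\partial_\nu\psi$,
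\begin{align*}
J^\mu&=-h^{\mu\nu}\partial_\nu\psi\cdot M\psi+\tfrac12V^\mu H,\\
\cR&=(\partial_\mu h^{\mu\nu})\partial_\nu\psi\cdot M\psi
+h^{\mu\nu}\partial_\nu\psi\cdot K_\mu\\
&\qquad-\tfrac12\bigl(\partial_+(\alpha h^{\mu\nu})+\partial_-(\beta h^{\mu\nu})\bigr)
\partial_\mu\psi\cdot\partial_\nu\psi,\\
K_\mu&=(\partial_\mu\alpha)D_+\psi+(\partial_\mu\beta)D_-\psi
+\lambda\bigl(\sn_\mu\psi-r^{-1}(\partial_\mu r)\psi\bigr).
\end{align*}
\end{lemma}

\begin{proof}
With $\Psi=r\psi$, we have
\[
r^2\,\Box\psi\cdot M\psi=(\partial_+\partial_-\Psi-r^{-2}\Delta_S\Psi)
\cdot(\alpha\partial_+\Psi+\beta\partial_-\Psi).
\]
For $\gamma=\gamma(t,r)$,
\begin{align*}
\partial_+\partial_-\Psi\cdot\gamma\partial_\pm\Psi
&=\tfrac12\partial_\mp(\gamma|\partial_\pm\Psi|^2)
-\tfrac12(\partial_\mp\gamma)|\partial_\pm\Psi|^2,\\
-r^{-2}\Delta_S\Psi\cdot\gamma\partial_\pm\Psi
&=-{\rm div}_S(r^{-2}\gamma\,\nabla_S\Psi\cdot\partial_\pm\Psi)
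+\tfrac12\partial_\pm(\gamma r^2|\sn\psi|^2)\\
&\qquad+\bigl(\pm\gamma/r-\tfrac12\partial_\pm\gamma\bigr)r^2|\sn\psi|^2 .
\end{align*}
We take $\gamma=\alpha$ with the upper signs and $\gamma=\beta$ with the lower
signs, add, and divide by $r^2$. Since
$r^{-2}\partial_\pm(r^2A)=\partial_tA\pm{\rm div}(A\omega)$, the result is
\[
\Box\psi\cdot M\psi=\partial_te+{\rm div}\,p+\cB .
\]

For the remaining term we write
\begin{align*}
-h^{\mu\nu}\partial_\mu\partial_\nu\psi\cdot M\psi
&=-\partial_\mu(h^{\mu\nu}\partial_\nu\psi\cdot M\psi)
+(\partial_\mu h^{\mu\nu})\partial_\nu\psi\cdot M\psi\\
&\qquad+h^{\mu\nu}\partial_\nu\psi\cdot\partial_\mu M\psi .
\end{align*}
As $[\partial_\mu,\partial_r]=r^{-1}\sn_\mu$, we have
$\partial_\mu M\psi=M\partial_\mu\psi+K_\mu$. The symmetry of $h$ gives
\[
h^{\mu\nu}\partial_\nu\psi\cdot M\partial_\mu\psi
=\tfrac12VH+\lambda H-\tfrac12(Vh^{\mu\nu})\partial_\mu\psi\cdot\partial_\nu\psi .
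\]
Finally, $\partial_\mu V^\mu=\partial_+\alpha+\partial_-\beta+2\lambda$, and so
\[
\tfrac12VH+\lambda H=\tfrac12\partial_\mu(V^\mu H)
-\tfrac12(\partial_+\alpha+\partial_-\beta)H .
\]
Collecting the terms, we obtain \eqref{b11}.
\end{proof}

From now on, we fix
\begin{equation}\label{b12}
\alpha=\theta(u)\,r\,m(v)+w(u)\bigl(1+f(r)\bigr),\qquad
\beta=w(u)\bigl(1-f(r)\bigr),
\end{equation}
where
\[
\theta(u)=8\bigl(4-q(u)\bigr),\qquad f(r)=\tfrac16\,q(1+r).
\]
By \eqref{b6}, we have $8\le\theta\le32$ and $0\le f\le1/2$ in $S_T$. The
function $f$ is concave and $f(0)=0$, so that
\begin{equation}\label{b13}
\frac{1}{6w(1+r)}=f'(r)\le\frac{f(r)}{r}\le\frac13 .
\end{equation}
We also define
\begin{gather*}
\cD=\frac{w(u)}{w(1+r)}|D\psi|^2+\frac{r\,m(v)}{w(u)}|D_+\psi|^2+m(v)|\sn\psi|^2,\\
\cL^2=\|\psi\|_{X(T)}^2+\iint_{S_T}\cD\,dxdt .
\end{gather*}
Note that $\cL<\infty$ for $\psi$ as in Theorem \ref{T3}.

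\begin{lemma}\label{L3}
In $S_T$ we have $e\ge c\,w(u)|D\psi|^2$ and $\cB\ge c\,\cD$. Consequently,
for $\psi$ as in Theorem \ref{T3},
\begin{equation}\label{b14}
\cL^2\le C\Bigl(\sup_{t_0\le t\le T}\int_{\cO}e\,dx+\iint_{S_T}\cB\,dxdt\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
The bound for $e$ holds because $\alpha\ge\beta\ge w(u)/2$. To compute $\cB$,
we use $\partial_+u=\partial_-v=0$, $\partial_-u=\partial_+v=2$ and
$\theta'=-8/w$. This gives
\begin{align*}
-\partial_-\alpha&=\theta m(v)+\frac{16\,r\,m(v)}{w(u)}-2w'(u)(1+f)+w(u)f',\\
-\partial_+\beta&=w(u)f',\\
\lambda-\tfrac12\partial_+\alpha-\tfrac12\partial_-\beta
&=\theta\bigl(\tfrac12m(v)-r\,m'(v)\bigr)+w(u)\Bigl(\frac{2f}{r}-f'\Bigr)
-w'(u)(1-f).
\end{align*}
By \eqref{b5} we have $w'(u)\le\frac32m(v)$. Since $v\ge2r$, we also have
$r\,m'(v)\le\frac14m(v)$. Therefore, by \eqref{b13},
\begin{gather*}
-\partial_-\alpha\ge\frac{16\,r\,m(v)}{w(u)}+\frac{w(u)}{6w(1+r)},\qquad
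-\partial_+\beta=\frac{w(u)}{6w(1+r)},\\
\lambda-\tfrac12\partial_+\alpha-\tfrac12\partial_-\beta
\ge\frac{m(v)}{2}+\frac{w(u)}{6w(1+r)} .
\end{gather*}
Hence $\cB\ge c\,\cD$. To deduce \eqref{b14}, apply \eqref{b10} with
$\rho=w(t-r)$ and with $\rho=w(t-r)/w(1+r)$.
\end{proof}

\begin{lemma}\label{L4}
Assume \eqref{b2} and \eqref{b3}. For $\psi$ as in Theorem \ref{T3}, we have
\begin{gather}
\iint_{S_T}|G\cdot M\psi|\,dxdt\le C\|G\|_{Y^*(T)}\,\cL,\label{b15}\\
\sup_{t_0\le t\le T}\int_{\cO}|J^0|\,dx+\iint_{S_T}|\cR|\,dxdt
\le C\delta\Lambda\,\cL^2 .\label{b16}
\end{gather}
\end{lemma}

\begin{proof}
Let
\[
\Theta=(1+r)m(v)|D_+\psi|+m(v)|\sn\psi|+w(u)[\psi].
\]
For $r\le t/2$, \eqref{b7} gives $\Theta\le Cw(u)[\psi]$. For $r\ge t/2$, it
gives
\[
\frac{(1+r)^2m(v)^2}{w(u)w(1+r)}\le C\,\frac{r\,m(v)}{w(u)},\qquad
\frac{m(v)^2}{w(u)w(1+r)}\le Cm(v).
\]
Thus
\begin{equation}\label{b17}
\iint_{S_T}\frac{\Theta^2}{w(u)w(1+r)}\,dxdt\le C\cL^2 .
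\end{equation}
Since $|M\psi|\le C\Theta$, the Schwarz inequality now proves \eqref{b15}.

By \eqref{b2} and \eqref{b5},
\[
(\alpha+\beta)|h|\le C\delta\bigl(m(v)+w(u)\bigr)\le C\delta\Lambda w(u).
\]
Hence $|J^0|\le C\delta\Lambda w(u)[\psi]^2$, which settles the first term in
\eqref{b16}.

We turn to $\cR$. From \eqref{b5}, \eqref{b12} and \eqref{b13}, we see that
\[
|\partial\alpha|\le C\bigl((1+r)m(v)+w(u)\bigr),\qquad
|\partial\beta|\le Cw(u),\qquad 0\le\lambda\le C\bigl(m(v)+w(u)\bigr).
\]
In view of \eqref{b7}, it follows that
\[
|K_\mu|\le C\Theta+C\,\mathbf 1_{\{r\ge t/2\}}\,m(v)\,|\psi|/r .
\]
So the first two terms of $\cR$ are bounded by
\begin{equation}\label{b18}
\frac{C\delta}{1+r}\,[\psi]\,\Theta
+\frac{C\delta\Lambda}{t}\,\mathbf 1_{\{r\ge t/2\}}\,|\partial\psi|\,\frac{|\psi|}{r}.
\end{equation}
By \eqref{b9} and \eqref{b17}, the integral of the first term in \eqref{b18}
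is at most $C\delta\Lambda\cL^2$. For the second term, \eqref{b8} yields
\[
\int_{r\ge t/2}\frac{|\psi|^2}{r^2}\,dx
=\int_{t/2}^\infty\|\psi(t,r\,\cdot)\|_{L^2(S^2)}^2\,dr\le\frac{C\cL^2}{t}.
\]
Its integral is therefore at most
$C\delta\Lambda\cL^2\int_{t_0}^\infty t^{-3/2}dt$.

For the last term of $\cR$, we use $\partial_+\theta(u)=0$ to get
\[
|\partial_+(\alpha h)+\partial_-(\beta h)|
\le Cm(v)|\partial_+(rh)|+Cm'(v)\,r|h|+\frac{C\delta\,w(u)}{1+r}.
\]
Here $m(v)|\partial_+(rh)|\le C\delta w(u)/(1+r)$. Indeed, this follows from
\eqref{b2} and \eqref{b7} if $r\le t/2$, and from \eqref{b3} and $u\le2w(u)$ if
$r\ge t/2$. Also, $m'(v)\le m'(t)$ by concavity. Hence the last term of $\cR$
is bounded by
\[
C\delta\Bigl(\Lambda\,\frac{w(u)}{w(1+r)}+m'(t)\Bigr)|\partial\psi|^2 .
\]
Since $\int_{t_0}^Tm'(t)\,dt\le\Lambda$, its integral is at most
$C\delta\Lambda\cL^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
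We integrate \eqref{b11} over $S_{t_1}$, where $t_0\le t_1\le T$. There is no
contribution from the cone $r=t-1$, on which $\psi$ and $\partial\psi$ vanish.

Suppose that $\cK\ne\emptyset$. On $\partial\cK$ we have
$\psi=\partial_t\psi=0$ and $\nabla\psi=n\,\partial_n\psi$. Hence
$D_\pm\psi=\pm(\omega\cdot n)\partial_n\psi$ and
$M\psi=(\alpha-\beta)(\omega\cdot n)\partial_n\psi$. The outer normal of $\cO$
is $-n$, so the boundary integrand is
\[
-p\cdot n-\sum_{j=1}^3J^jn_j
=\frac{\alpha-\beta}{2}\,(\omega\cdot n)
\Bigl(|\partial_n\psi|^2+\sum_{i,j=1}^3n_in_j\,h^{ij}\partial_n\psi\cdot\partial_n\psi\Bigr).
\]
This is nonnegative if $\delta_0$ is small, because $\alpha\ge\beta$ and $\cK$
is star-shaped.

If $\cK=\emptyset$, we first remove a small ball around the origin. Since
$\alpha-\beta=O(r)$ and $|D_\pm\psi|^2=|\psi|^2/r^2+O(1/r)$, we have
$p\cdot\omega=O(1/r)$ and $J^\mu=O(1)$. Thus the flux through the small sphere
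tends to zero with its radius.

At $t=t_0$ we have $\alpha+\beta\le C$, by \eqref{b5}. In both cases,
Lemma \ref{L4} therefore gives
\[
\int_{\cO}e(t_1,x)\,dx+\iint_{S_{t_1}}\cB\,dxdt
\le C\|[\psi](t_0,\cdot)\|_{L^2}^2+C\|G\|_{Y^*(T)}\cL+C\delta\Lambda\cL^2 .
\]
Both terms on the left are nonnegative. We take the supremum over $t_1$ and
use \eqref{b14}. If $\delta_0$ is small, the last term is absorbed, and
\eqref{b4} follows.
\end{proof}

\section{Estimates of the solution}

\subsection{Preliminaries}
We rely on the standard local theory for \eqref{a1}, \eqref{a2}, in the
following form. Assume \eqref{a3}, and let the data be smooth, compatible,
compactly supported and small in $H^7\times H^6$. Then there is a unique smooth
solution on a maximal interval $[t_0,T_*)$. If $|h(\phi,\partial\phi)|$ stays
below a small fixed constant and the derivatives $\partial^a\phi$, $|a|\le2$,
stay bounded on $[t_0,T_*)\times\cO$, then $T_*=\infty$. We refer to
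\cite[Section 9]{KSS1}, to \cite{KSS3,MS} for its use with symmetric systems,
and also to \cite{K}. Since $h(0,0)=0$ and $F(0,0)=0$, finite speed of
propagation (see \cite[Chapter I]{So}) shows that $\phi$ vanishes for
$r\ge t-1$.

In this section, $\phi$ is such a solution with
$\|\phi_0\|_{H^7}+\|\phi_1\|_{H^6}\le\eps$. We suppose $t_0\le T<T_*$ and
$T\le e^\Lambda$, and we write
\[
\cN=\cN(T)=\sum_{|a|\le6}\|Z^a\phi\|_{X(T)},\qquad
\Phi_k=\sum_{|a|\le k}|Z^a\phi|,\qquad
\Phi_k'=\sum_{|a|\le k}|\partial Z^a\phi| .
\]
We also put $\cO_\rho=\cO\cap\{r<\rho\}$.

For small $\eps$, the matrix $I-h^{00}$ is invertible at $t=t_0$, and we can
solve \eqref{a1} for $\partial_t^2\phi$. Differentiating in $t$ and using
$H^2\subset L^\infty$, we find by induction that
$\|\partial_t^j\phi(t_0,\cdot)\|_{H^{7-j}}\le C\eps$ for $j\le7$. By the
support condition, and by Hardy's inequality if $\cK=\emptyset$, this implies
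\begin{equation}\label{c1}
\sum_{|a|\le6}\|[Z^a\phi](t_0,\cdot)\|_{L^2(\cO)}\le C\eps .
\end{equation}

\begin{lemma}\label{L5}
We have
\begin{gather}
r\,\|\Phi_6(t,r\,\cdot)\|_{L^2(S^2)}\le C\cN\qquad(r\ge1),\label{c2}\\
\Phi_4\le\frac{C\cN}{1+r}\qquad\text{in }S_T .\label{c3}
\end{gather}
\end{lemma}

\begin{proof}
The first estimate is \eqref{b8}. For $r\ge1$, the second follows from the
first and the Sobolev inequality
\begin{equation}\label{c4}
\|z\|_{L^\infty(S^2)}\le C\sum_{|b|\le2}\|\Omega^bz\|_{L^2(S^2)} .
\end{equation}
For $r\le1$, we use $H^2(\cO_2)\subset L^\infty(\cO_2)$ and $w\ge1/2$.
\end{proof}

\begin{lemma}\label{L6}
At each time $t\in[t_0,T]$,
\[
\sum_{|a|\le7}\|\partial^a\phi\|_{L^2(\cO_2)}
\le C\sum_{j\le6}\|[\partial_t^j\phi]\|_{L^2(\cO_3)}
+C\sum_{|a|\le5}\|\partial^a\Box\phi\|_{L^2(\cO_3)} .
\]
\end{lemma}

\begin{proof}
If $z=0$ on $\partial\cK$ and $2\le\rho<\rho'\le3$, elliptic regularity gives
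\[
\|z\|_{H^{k+2}(\cO_\rho)}\le C\bigl(\|\Delta z\|_{H^k(\cO_{\rho'})}
+\|z\|_{L^2(\cO_{\rho'})}\bigr).
\]
We apply this to $z=\partial_t^j\phi$, where $j+k\le5$ and
$\Delta z=\partial_t^{j+2}\phi-\partial_t^j\Box\phi$. Each application trades
two space derivatives for two time derivatives. After finitely many steps, with
slightly larger radii, we reach terms with at most one space derivative. These
are bounded by the first sum on the right.
\end{proof}

\subsection{The nonlinear terms}
In what follows, $h^{\mu\nu}$ means $h^{\mu\nu}(\phi,\partial\phi)$, and we set
\[
\Box_h=\Box-h^{\mu\nu}\partial_\mu\partial_\nu,\qquad G_a=\Box_hZ^a\phi .
\]

\begin{lemma}\label{L7}
If $\Lambda\cN\le1$, then $h$ satisfies \eqref{b2} and \eqref{b3} with
$\delta=C\cN$.
\end{lemma}

\begin{proof}
Since $h(0,0)=0$, we have $|h|+|\partial h|\le C\Phi_2$, and \eqref{c3} gives
\eqref{b2}. If $t\le2t_0$, then $m(v)\le C$ and $u/r\ge c$, so that \eqref{b3}
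follows from \eqref{b2}.

Now let $t\ge2t_0$ and $r\ge t/2$, and let $z=\partial^a\phi$ with $|a|\le1$. By
\eqref{a1}, $|\Box z|\le C\Phi_3^2$. Also $|\Delta_Sz|\le C\Phi_3$. Hence
\eqref{c3} yields
\[
|\partial_-\partial_+(rz)|=|r\Box z+r^{-1}\Delta_Sz|
\le C\Bigl(\frac{\cN^2}{r}+\frac{\cN}{r^2}\Bigr).
\]
We integrate this along the segment $(t-s,(r+s)\omega)$, $0\le s\le(u-1)/2$.
The segment lies in $S_T$, because $t-u/2\ge t_0$. It ends on the cone $u=1$,
where $\partial_+(rz)=0$. Therefore
\[
|\partial_+(rz)|\le\frac{Cu}{r}\Bigl(\cN^2+\frac{\cN}{r}\Bigr).
\]
The same bound holds for $\partial_+(rh)$. Indeed, $h$ is the sum of a linear
function of $(\phi,\partial\phi)$ and a function $\tilde h$ vanishing to second
order, and
\[
|\partial_+(r\tilde h)|\le Cr\Phi_2^2\le C\cN^2/r .
\]
Since $m(v)\cN\le\Lambda\cN\le1$ and $m(v)\le v\le3r$, we arrive at \eqref{b3}.
\end{proof}

\begin{lemma}\label{L8}
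If $\Lambda\cN\le1$, then
\begin{gather}
\sum_{|a|\le6}\|G_a\|_{Y^*(T)}\le C\Lambda\cN^2,\label{c5}\\
\sum_{|a|\le5}|\partial^a\Box\phi|\le C\cN\sum_{|b|\le6}[Z^b\phi]
\qquad\text{for }r\le3 .\label{c6}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{a4}, we can write
\[
F(\phi,\partial\phi)=A^\mu(\phi,\partial\phi)\partial_\mu\phi+F(\phi,0)
\]
with smooth matrices $A^\mu$ such that $A^\mu(0,0)=0$. The fields $Z$ commute
with $\Box$, and $[Z,\partial_\mu]$ is a constant combination of the
$\partial_\nu$. Hence, for $|a|\le6$, $G_a$ is a linear combination of
$Z^aF(\phi,0)$ and of components of the terms
\[
(Z^bh)\,\partial^2Z^c\phi\quad(|b|+|c|\le6,\ |c|\le5),\qquad
(Z^bA)\,\partial Z^c\phi\quad(|b|+|c|\le6).
\]
When the chain rule is applied to $Z^bh$, $Z^bA$ or $Z^aF(\phi,0)$, at most one
factor in each product carries more than three of the fields $Z$. The other
factors are bounded, by \eqref{c3}. Thus
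\[
|Z^bh|+|Z^bA|\le C(\Phi_{|b|}+\Phi_{|b|}'),\qquad
|Z^aF(\phi,0)|\le C\Phi_3^2\Phi_6 .
\]
The terms containing $h$ or $A$ are therefore bounded by
$C(\Phi_j+\Phi_j')\Phi_k'$ with $j,k\le6$ and $j+k\le7$. As $j\le3$ or $k\le3$,
and $\Phi_3'\le C\Phi_4$, we get
\begin{equation}\label{c7}
|G_a|\le C\bigl(\Phi_4\Phi_6'+\Phi_6\Phi_3'+\Phi_3^2\Phi_6\bigr).
\end{equation}

For $r\le3$, it follows from \eqref{c3} and \eqref{c7} that
\begin{equation}\label{c8}
|G_a|\le C\cN\sum_{|b|\le6}[Z^b\phi].
\end{equation}
For $Z^a=\partial^a$ we have
$\partial^a\Box\phi=G_a+h^{\mu\nu}\partial_\mu\partial_\nu\partial^a\phi$. So
\eqref{c8} implies \eqref{c6}.

For $r\ge1$, \eqref{c3} gives
\[
\Phi_4\Phi_6'+\Phi_3^2\Phi_6\le\frac{C\cN}{1+r}\sum_{|b|\le6}[Z^b\phi].
\]
In the remaining term of \eqref{c7}, the factor of highest order is
undifferentiated. Here we use the weighted energy, through \eqref{c2}. Together
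with \eqref{c4}, it gives on each sphere
\[
\|\Phi_6\Phi_3'\|_{L^2(S^2)}
\le\|\Phi_6\|_{L^2(S^2)}\|\Phi_3'\|_{L^\infty(S^2)}
\le\frac{C\cN}{1+r}\,\|\Phi_5'\|_{L^2(S^2)} .
\]
The weight in the norm of $Y^*(T)$ depends only on $t$ and $r$. Combining the
last two estimates with \eqref{c8}, we therefore obtain
\[
\|G_a\|_{Y^*(T)}\le C\cN\sum_{|b|\le6}\bigl\|(1+r)^{-1}[Z^b\phi]\bigr\|_{Y^*(T)} .
\]
Now \eqref{c5} follows from \eqref{b9}.
\end{proof}

\subsection{Boundedness in $X(T)$}

\begin{lemma}\label{L9}
There are constants $\kappa\in(0,1]$ and $C_2$, independent of $\Lambda$, $T$
and $\eps$, such that $\cN(t_0)\le C_2\eps$ and
\begin{equation}\label{c9}
\Lambda\cN(T)\le\kappa\quad\Longrightarrow\quad
\cN(T)\le C_2\eps+C_2\Lambda\cN(T)^2 .
\end{equation}
\end{lemma}

\begin{proof}
The bound for $\cN(t_0)$ follows from \eqref{c1} and $w(s)\le s^{3/2}$. By
Lemma \ref{L7}, we can choose $\kappa$ so that Theorem \ref{T3} applies to
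$\Box_h$. We abbreviate $Q=\eps+\Lambda\cN^2$.

The functions $\partial_t^j\phi$ vanish on $\partial\cK$. Hence Theorem
\ref{T3}, \eqref{c1} and \eqref{c5} give
\begin{equation}\label{c10}
\sum_{j\le6}\|\partial_t^j\phi\|_{X(T)}\le CQ .
\end{equation}

Next we estimate all derivatives near the obstacle. For $\rho\le3$, let
\[
\|z\|_\rho^2=\sup_{t_0\le t\le T}w(t)\|z(t,\cdot)\|_{L^2(\cO_\rho)}^2
+\int_{t_0}^Tw(t)\|z(t,\cdot)\|_{L^2(\cO_\rho)}^2\,dt .
\]
Recall that $t_0\ge4$. For $r\le3$, the weights $w(u)$ and $w(1+r)$ are thus
comparable to $w(t)$ and $1$, uniformly in $\Lambda$. In particular,
$\|[\psi]\|_3\le C\|\psi\|_{X(T)}$. By Lemma \ref{L6}, \eqref{c6} and
\eqref{c10},
\begin{equation}\label{c11}
\sum_{|b|\le7}\|\partial^b\phi\|_2\le CQ+C\cN^2\le CQ .
\end{equation}

Finally, take a smooth function $\chi(r)$ with $\chi=0$ for $r\le1$ and
$\chi=1$ for $r\ge2$, and let $|a|\le6$. By \eqref{c11},
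\[
\|(1-\chi)Z^a\phi\|_{X(T)}\le CQ .
\]
Here $1/r$ is bounded on $\cO$ if $\cK\ne\emptyset$, while for $\cK=\emptyset$
we use Hardy's inequality. The function $\chi Z^a\phi$ vanishes on
$\partial\cK$ and satisfies
\[
\Box_h(\chi Z^a\phi)=\chi G_a+[\Box_h,\chi]Z^a\phi .
\]
The commutator term is supported in $1\le r\le2$ and is bounded by
$C\sum_{|b|\le7}|\partial^b\phi|$. By \eqref{c11}, its norm in $Y^*(T)$ is at
most $CQ$. Applying Theorem \ref{T3}, \eqref{c1} and \eqref{c5} once more, we
get $\|\chi Z^a\phi\|_{X(T)}\le CQ$. Summing over $a$ proves \eqref{c9}.
\end{proof}

\section{Almost global existence}

We can now prove Theorem \ref{T1}. With the constants of Lemma \ref{L9}, we set
\[
A_1=\min\Bigl(\frac{\kappa}{4C_2},\ \frac{1}{8C_2^2}\Bigr),\qquad
\Lambda=\frac{A_1}{\eps}.
\]
We take $\eps_0$ so small that $e^\Lambda>t_0$ for $\eps\le\eps_0$, and so that
the local theory and \eqref{c1} apply. In particular, $\Lambda\ge1$.

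Let $I=[t_0,T_*)\cap[t_0,e^\Lambda]$. As $\phi$ is smooth and vanishes for
$r\ge t-1$, the function $\cN(T)$ is continuous on $I$. Moreover,
$\cN(t_0)\le C_2\eps$. Suppose that $\cN(T)\le4C_2\eps$ for some $T\in I$. Then
\[
\Lambda\cN(T)\le4C_2A_1\le\kappa,\qquad
C_2\Lambda\cN(T)\le4C_2^2A_1\le\tfrac12 ,
\]
and \eqref{c9} gives $\cN(T)\le2C_2\eps$. By continuity, we conclude that
\begin{equation}\label{d1}
\cN(T)\le2C_2\eps\qquad\text{for all }T\in I .
\end{equation}

Assume that $T_*\le e^\Lambda$. Then \eqref{d1} and \eqref{c3} show that
$|\partial^a\phi|\le C\eps$ for $|a|\le4$ on $[t_0,T_*)\times\cO$. If $\eps_0$
is small, this contradicts the continuation criterion in Section 3.1. Hence
$T_*>\exp(A_1/\eps)$. The bounds in Theorem \ref{T1} are \eqref{d1} and
\eqref{c3}, and uniqueness is part of the local theory. \hfill$\Box$

\section{Optimality of the lifespan}

We prove Theorem \ref{T2} by John's method of spherical means \cite{J2}. After
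a translation in time, the data are given at $t=0$. For $r\ge1$, let
\[
U(t,r)=\frac{r}{4\pi}\int_{S^2}\phi(t,r\omega)\,d\omega .
\]
The obstacle does not meet these spheres. By the Schwarz inequality,
\[
\partial_+\partial_-U=\frac{r}{4\pi}\int_{S^2}(\partial_t\phi)^2\,d\omega
\ge\frac{(\partial_tU)^2}{r}\ge0 .
\]
At $t=0$ we have $\partial_\pm U=\eps r\eta(r)\ge0$. Integrating along the lines
$t+r={\rm const}$, we find that $\partial_+U\ge0$ for $r\ge1$.

Now put $W(t)=(\partial_-U)(t,t+2)$. Then $W(0)=2\eps$ and $W'\ge0$, so that
$\partial_tU\ge W/2>0$ on the line $r=t+2$. Consequently
\[
W'(t)\ge\frac{W(t)^2}{4(t+2)} .
\]
As long as the solution exists, this gives
\[
0<\frac{1}{W(t)}\le\frac{1}{2\eps}-\frac14\log\frac{t+2}{2}.
\]
Hence $t\le2\exp(2/\eps)$, as claimed. \hfill$\Box$

\end{document}
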